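\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\de}{\mathrm{d}}

\begin{document}

\title{Non-linear response of glassy liquids in schematic Mode-Coupling Theory:
closed-form harmonics and anomalous heating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the non-linear susceptibilities of schematic Mode-Coupling Theory
(MCT), realized as the Langevin dynamics of spherical spin glasses in an
oscillating field. Their critical behaviour has so far been described by scaling
arguments that leave the scaling functions unknown. For $p$-spin models we obtain
the third harmonic in closed form throughout the $\alpha$-regime, amplitude
included, and a recursion for all higher harmonics. The derivation maps violations
of the fluctuation-dissipation theorem onto a resistor network in frequency space.
When the von Schweidler exponent $b$ exceeds $1/3$, the $\beta$-regime insulates
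the slow modes from the bath. As a result, the accepted low frequency relation
between the third harmonic and the temperature derivative of the linear response
has the wrong sign in the scaling limit. Moreover, the cubic susceptibility at the
first harmonic diverges as $(T-T_c)^{-5/2+1/(2b)}$, faster than the third harmonic.
\end{abstract}
\maketitle

\section{Introduction and motivations}

The linear susceptibility of a supercooled liquid shifts by many decades in
frequency on cooling, while its magnitude hardly changes. Bouchaud and Biroli
argued that collective effects should instead be visible in the magnitude of the
non-linear response~\cite{BB}. Growing third and fifth harmonics have since been
measured~\cite{Crauste,Albert}, and they are now a main source of information on
glassy length scales~\cite{reviews}.

The reference prediction of Mode-Coupling Theory (MCT) for these experiments is due
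to Tarzia, Biroli, Lef\`evre and Bouchaud~\cite{TBLB}. In a field
$E(t)=E_0\cos\omega t$, the steady polarization is
\begin{equation}
P(t)=E_0\,\Re\big(\chi_1e^{i\omega t}\big)
+\frac{E_0^3}{4}\,\Re\big(\chi_{1,2}\,e^{i\omega t}+\chi_3\,e^{3i\omega t}\big)+\dots
\end{equation}
These authors assumed that a field which is slow compared with the structural time
$\tau_\alpha$ keeps the system in equilibrium. They deduced
\begin{equation}\label{old}
\chi_3(\omega)\approx\kappa\,\partial_T\chi_1(2\omega)\quad(\omega\tau_\alpha\ll1),
\qquad
\kappa=\frac{\partial\tau_\alpha/\partial E^2}{\partial\tau_\alpha/\partial T},
\end{equation}
where $\kappa$ refers to a static field. Scaling arguments then gave
$\chi_3=\epsilon^{-1}{\cal G}(\omega\tau_\alpha)$ in the $\alpha$-regime and
$\chi_3\sim\epsilon^{-1/2}$ in the $\beta$-regime, with $\epsilon=T-T_c$. The
function ${\cal G}$ was left open.

To our knowledge it has not been computed since. Explicit line shapes come from toy
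and trap models~\cite{toy}, from the box model, in which absorbed energy raises a
fictive temperature~\cite{box}, or from models in which the field modulates the
relaxation rate through the entropy~\cite{entropy}. Within MCT, later work has
treated static perturbations~\cite{Laudicina} and oscillatory shear, where the
third harmonic peaks in the $\beta$-regime~\cite{Seyboldt}. The $p$-spin equations
in an ac field have been integrated numerically, in connection with hole burning
and granular media~\cite{acfield}.

Here we solve these equations near $T_c$. The solution determines ${\cal G}$. It
also shows that $\omega\tau_\alpha\ll1$ does not ensure equilibrium, because the
slow modes need much longer than $\tau_\alpha$ to exchange heat with the bath.

\subsection{Summary of results}

Let $q$ be the plateau of the correlation function, $a$ and $b$ the MCT exponents,
$\gamma=1/(2a)+1/(2b)$, and $u=\omega\tau_\alpha$. We expand in $E_0$ first and
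then let $\epsilon\to0^+$ at fixed $u$.

\begin{itemize}
\item For every pure $p$-spin model with $p\ge3$,
\begin{equation}\label{main}
\chi_3(\omega)\simeq\frac{\gamma}{4q\,\epsilon}\,
\chi_1(\omega)\big[\chi_1(\omega)-\chi_1(3\omega)\big]
=\frac{\gamma}{2T_c^2\,\epsilon}\;
\frac{iu\,\big[1+iu/(p-1)\big]}{(1+iu)^2(1+3iu)} .
\end{equation}
There is no free parameter. All higher harmonics follow from the constitutive law,
Eq.~(\ref{law}).

\item For pure and mixed models with $b>1/3$, the small $u$ limit is
\begin{equation}\label{low}
\chi_3(\omega)\simeq\tfrac12\,\kappa_S\,\partial_T\chi_1(2\omega),
\qquad \kappa<0<\kappa_S ,
\end{equation}
with $\kappa_S$ given by Eq.~(\ref{kappaS}). The sign is opposite to that of
Eq.~(\ref{old}). For pure models $\kappa_S=-(p-1)\kappa$.

\item In the same models the first harmonic has a larger exponent than the third:
\begin{equation}\label{first}
\chi_{1,2}\sim\epsilon^{-5/2+1/(2b)} .
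\end{equation}
For pure models this is $\epsilon^{-2}$. The line shape is given in
Eq.~(\ref{chi12}).
\end{itemize}

The equations of Section~\ref{sec:frame} and the network of Section~\ref{sec:net}
are exact at order $E_0^2$. The bounds on the resistance of the network follow from
the standard equilibrium laws of MCT. The results above are then leading terms of a
matched asymptotic expansion, with remainders estimated by power counting. We do
not claim a mathematical proof that the expansion converges.

\subsection{Organisation of the article}

Section~\ref{sec:frame} splits the dynamics into an equation for the response and
an equation for the violation of the fluctuation-dissipation theorem (FDT).
Section~\ref{sec:net} turns the second into a heat balance for the slow modes.
Section~\ref{sec:crit} inserts this balance into the first and derives the
susceptibilities. It also checks the central step by a direct solution.

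\section{Non-linear susceptibility: general framework}\label{sec:frame}

\subsection{Model and equilibrium properties}

Consider $N\to\infty$ spherical spins with Langevin dynamics at temperature
$T=1/\beta$, coupled linearly to $E(t)$. The interaction energy is Gaussian, with
covariance $Nf(C)$ at overlap $C$. Here $f$ is a polynomial with non-negative
coefficients and $f(0)=f'(0)=0$. Pure models have $f=C^p/2$; the others are called
mixed.

We treat two-time functions as integral operators and denote transposition by
$\dagger$. The correlation $C$ and the response $R$ obey~\cite{CHS,CK,acfield}
\begin{gather}
L=\partial_t+\mu(t)-\Sigma,\qquad \Sigma(t,s)=f''(C(t,s))\,R(t,s),\nonumber\\
LR=1,\qquad LC=\big[2T+f'(C)+E\otimes E\big]R^\dagger,\qquad P=RE. \label{dyson}
\end{gather}
The multiplier $\mu$ enforces $C(t,t)=1$. Together with the interaction energy per
spin $U$, it is given by
\begin{equation}\label{muU}
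\mu=T+EP+\int^t\!\de s\,\big[f'(C)+Cf''(C)\big]R,\qquad
U=-\int^t\!\de s\,f'(C)R ,
\end{equation}
where $C$ and $R$ are evaluated at $(t,s)$. The field is switched on slowly in the
remote past. At $E=0$ one has $\mu=T+\beta f'(1)$ and $U=-\beta f(1)$. We write
$\delta\mu$ and $\delta U$ for the deviations from these values.

We assume a generic discontinuous transition and use the following equilibrium
results~\cite{Gotze,GS}. Non-singular prefactors are always evaluated at $T_c$.

(i) At $T_c$,
\begin{equation}\label{crit}
\beta^2f'(q)=\frac{q}{1-q},\qquad \beta^2f''(q)=\frac1{(1-q)^2}.
\end{equation}
The two time scales are $\tau_\beta\sim\epsilon^{-1/(2a)}$ and
$\tau_\alpha\sim\epsilon^{-\gamma}$, with $a<1/2$ and $b\le1$. In the
$\beta$-regime $C-q=O(\sqrt\epsilon)$. In the $\alpha$-regime
$C(\tau)=\phi(\tau/\tau_\alpha)$, and $q-\phi$ vanishes with exponent $b$ at short
times.

(ii) $C(\tau)$ is completely monotone, and hence so is $K(\tau)=f''(C(\tau))$. The
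spectrum $\hat K(\nu)=2\int_0^\infty K\cos\nu\tau\,\de\tau$ is therefore a positive
superposition of Lorentzians centred at $\nu=0$.

(iii) Write $\chi_1=\chi'-i\chi''$, and let $\asymp$ denote equality up to factors
bounded uniformly in $\epsilon$. Then
\begin{equation}\label{spectrum}
\chi''(\nu)\asymp\nu\hat K(\nu)\asymp\nu^a+(\nu\tau_\alpha)^{-b},
\qquad 1/\tau_\alpha\lesssim\nu\lesssim1 .
\end{equation}
The loss has a minimum of order $\sqrt\epsilon$ at $\nu\sim1/\tau_\beta$.

(iv) Pure models have $1-q=1/(p-1)$ and $b=1$. Their $\alpha$-process is exactly
exponential:
\begin{equation}\label{debye}
C=q\,e^{-\tau/\tau_\alpha},\qquad \chi_1=\beta(1-q)+\frac{\beta q}{1+iu}.
\end{equation}
Indeed, in terms of Laplace transforms the $\alpha$-equation is
$\tilde C/(1-s\tilde C)=\beta^2\widetilde{f'(C)}$, and for $\tau_\alpha=1$ both
sides equal $(p-2)/(s+p-1)$.

\subsection{Equations for the response and for the FDT violation}

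For $t\ge t'$ define
\begin{equation}
\Phi(t,t')=1-T\int_{t'}^t\!\de s\,R(t,s),\qquad
M(t,t')=\mu(t)-T-\int_{t'}^t\!\de s\,\Sigma(t,s),\qquad Y=C-\Phi ,
\end{equation}
and extend these functions symmetrically to $t<t'$. The polarization depends only
on $\Phi$:
\begin{equation}\label{P}
P(t)=\beta E(t)-\beta\int^t\!\de s\,\Phi(t,s)\,\dot E(s).
\end{equation}
The function $Y$ is the integrated FDT violation. For $t>t'$ its derivative is
$V=\partial_{t'}Y=\partial_{t'}C-TR$. Both $Y$ and $V$ vanish at equal times.

An integration by parts gives, for any function $F$,
\begin{equation}\label{LF}
LF=\dot F+TF+\int^t\!\de s\,M(t,s)\dot F(s)+M(t,-\infty)F(-\infty).
\end{equation}
Applying $LR=1$ and $RL=1$ to a unit step at $t'$, we find for $t>t'$
\begin{gather}
\partial_t\Phi(t,t')+T\Phi(t,t')+\int_{t'}^t\!\de s\,M(t,s)\,\partial_s\Phi(s,t')=0,
\label{Phi}\\
\Phi(t,t')=R(t,t')+\int_{t'}^t\!\de s\,R(t,s)M(s,t').\label{Phi2}
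\end{gather}
Now take $F=\Phi(\cdot,t')$ in Eq.~(\ref{LF}). The boundary term is $O(E^4)$, since
both of its factors vanish in equilibrium. Using Eq.~(\ref{Phi}) for $t>t'$ and
Eq.~(\ref{Phi2}) for $t<t'$, we get $L\Phi=(2T+TM)R^\dagger$. Also,
$TR=\partial_{t'}C-V$ implies
\begin{equation}\label{M}
TM(t,t')=f'(C(t,t'))+T\delta\mu(t)+\int_{t'}^t\!\de s\,f''(C(t,s))V(t,s).
\end{equation}
Subtracting $L\Phi$ from $LC$ and multiplying by $L^\dagger$ yields, for $t\ge t'$,
\begin{equation}\label{Y}
(LYL^\dagger)(t,t')+\int_{t'}^t\!\de s\,f''(C(t,s))V(t,s)
=E(t)E(t')-T\delta\mu(t).
\end{equation}
At order $E^2$ the coefficients take their equilibrium values. Equation~(\ref{Y})
with $Y(t,t)=0$ is then a closed problem for $Y$ and $\delta\mu$. The change of
$\Phi$, which is large near $T_c$, does not enter it.

Equations~(\ref{muU}) become
\begin{equation}\label{sum}
\delta U=\beta\int^t\!\de s\,f'V,\qquad
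\delta\mu=EP-\beta\int^t\!\de s\,(f'+Cf'')V .
\end{equation}
In particular, for pure models,
\begin{equation}\label{pure}
\delta\mu=EP-p\,\delta U .
\end{equation}
We also need the first law, with the heat flux $Q$ to the bath expressed through
the FDT violation~\cite{heat}:
\begin{equation}\label{firstlaw}
\dot U=E\dot P-Q,\qquad Q=\partial_tV(t,t')\big|_{t'\to t^-}.
\end{equation}
To verify it at order $E^2$, differentiate Eq.~(\ref{Y}) in $t'$, multiply by
$R^\dagger$ on the right and let $t'\to t$. This gives
$Q-\int\de s\,\Sigma\,(\partial_t+\partial_s)Y(t,s)=E\dot P$, while
Eq.~(\ref{sum}) gives $\delta U=-\int\de s\,\Sigma\,Y$.

\subsection{Small field expansion}

Let $\tau=t-t'$. The source $E(t)E(t')$ is the real part of a sum of two terms of
the form $e^{z(t+t')/2}H(\tau)$. The static term has $z=0$ and
$H=\frac12E_0^2\cos\omega\tau$. The oscillating term has $z=2i\omega$ and
$H=\frac12E_0^2$.

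For each term put $Y=e^{z(t+t')/2}y(\tau)$ and $\delta\mu=\mu_ze^{zt}$. Integrating
by parts in Eq.~(\ref{Y}), we obtain for $\tau\ge0$
\begin{equation}\label{y}
\Lambda_zy-Ky=H-e^{z\tau/2}\big[T\mu_z+I(\tau)\big],\qquad
I(\tau)=\int_0^\tau\!\de\tau'\,K'(\tau')\,e^{-z\tau'/2}y(\tau').
\end{equation}
The operator $\Lambda_z$ acts on the even function $y$ as the Fourier multiplier
$1/[\chi_1(\nu-iz/2)\chi_1(-\nu-iz/2)]$. The odd function $w=-y'$ therefore obeys
\begin{equation}\label{w}
\Lambda_0w-Kw=S,\qquad
S=-H'+\frac z2\,e^{z\tau/2}\big[T\mu_z+I\big]-(\Lambda_z-\Lambda_0)w ,
\end{equation}
for $\tau>0$. The amplitude of the heat flux is $Q=w'(0)$.

\section{Heat flow between time scales and relationship to a resistor network}
\label{sec:net}

Heat is known to flow between modes with different effective
temperatures~\cite{CKP}, and driven $p$-spin models develop two such
temperatures~\cite{BBK}. Equation~(\ref{w}) allows us to compute this flow.

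\subsection{The network}

Write $F_s(\nu)=\int_0^\infty F\sin\nu\tau\,\de\tau$, and define $x(\nu)$ by
$w_s=T\chi''x$. In a stationary state, $T(1+x)$ is the effective temperature at
frequency $\nu$. Put $\Delta(\nu,\nu')=\hat K(\nu-\nu')-\hat K(\nu+\nu')$. Then
\begin{equation}
(Kw)_s=\int_0^\infty\frac{\de\nu'}{2\pi}\,\Delta(\nu,\nu')\,w_s(\nu'),\qquad
\frac{\chi''}{|\chi_1|^2}=\nu+\int_0^\infty\frac{\de\nu'}{2\pi}\,
\Delta(\nu,\nu')\,\chi''(\nu').
\end{equation}
The second identity is the imaginary part of $R^{-1}=L$ in equilibrium. Take the
sine transform of Eq.~(\ref{w}) and multiply it by $2\chi''/\pi$. The result is
\begin{gather}
g_0(\nu)x(\nu)+\int_0^\infty\!\de\nu'\,g(\nu,\nu')\big[x(\nu)-x(\nu')\big]=j(\nu),
\label{net}\\
g_0=\frac{2T}{\pi}\nu\chi'',\qquad
g=\frac{T}{\pi^2}\chi''(\nu)\chi''(\nu')\Delta(\nu,\nu'),\qquad
j=\frac2\pi\chi''S_s .\nonumber
\end{gather}

The kernel $g$ is symmetric, and it is non-negative by property (ii). So
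Eq.~(\ref{net}) is Kirchhoff's law for a network whose nodes are frequencies. The
potential is $x$, the injected current is $j$, and $g_0$ connects each node to the
bath. Summing over nodes gives
\begin{equation}\label{total}
\int j\,\de\nu=\int g_0x\,\de\nu=w'(0)=Q .
\end{equation}

\subsection{Thermal resistance of the $\beta$-regime}

Define the resistance $Z$ between the slow modes and the bath by Dirichlet's
principle:
\begin{equation}
\frac1Z=\min_{x=1\text{ for }\nu\le1/\tau_\alpha}{\cal E}[x],\qquad
{\cal E}[x]=\int g_0x^2+\frac12\iint g\,\big[x(\nu)-x(\nu')\big]^2 .
\end{equation}
The minimizer $\psi$ satisfies $0\le\psi\le1$. We show that, for $b>1/3$,
\begin{equation}\label{Z}
Z\asymp\tau_\beta\,\epsilon^{-3/2},\qquad\text{so that}\qquad
Z/\tau_\alpha\asymp\epsilon^{-(3b-1)/(2b)}\to\infty .
\end{equation}

{\it Lower bound on $Z$.} Take a trial $x$ equal to $1$ below $1/\tau_\beta$ and
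falling linearly to $0$ at $2/\tau_\beta$. Equation~(\ref{spectrum}) gives
\[
\int_0^{4/\tau_\beta}\!\big(\nu\chi''+\nu^2\hat K\big)\de\nu
\lesssim\frac{\sqrt\epsilon}{\tau_\beta^2},\qquad
\int_{1/\tau_\beta}^\infty\frac{\chi''\hat K}{\nu}\,\de\nu\lesssim\epsilon\tau_\beta ,
\]
where the second estimate uses $a<1/2$. There are three contributions to
${\cal E}$.
\begin{itemize}
\item Bonds with $\nu/2<\nu'<\nu$ matter only for $\nu\asymp1/\tau_\beta$. There
$g\lesssim\epsilon\hat K(\nu-\nu')$ and $|x(\nu)-x(\nu')|\le\tau_\beta|\nu-\nu'|$.
They contribute at most a constant times
$\epsilon\cdot\tau_\beta^2\cdot\tau_\beta^{-1}\cdot\sqrt\epsilon/\tau_\beta^2
=\epsilon^{3/2}/\tau_\beta$.
\item For bonds with $\nu'\le\nu/2$, property (ii) gives
$\Delta\lesssim(\nu'/\nu)\hat K(\nu)$. Their contribution is bounded by the product
of the two integrals above, which is again $\epsilon^{3/2}/\tau_\beta$.
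\item The bath term is $O(\sqrt\epsilon/\tau_\beta^2)$. This is smaller, because
$\epsilon\tau_\beta\to\infty$.
\end{itemize}

{\it Upper bound on $Z$.} Divide the range from $1/(2\tau_\alpha)$ to $1$ into
octaves $[\nu_n,2\nu_n]$, and let $\bar x_n$ be the mean of $x$ on octave $n$. Keep
only the bonds between consecutive octaves. Since $\hat K$ falls at least as fast
as $\nu^{a-1}$, these bonds have $\Delta\gtrsim\hat K(\nu_n)$. By convexity,
\begin{equation}\label{chain}
{\cal E}[x]\gtrsim\sum_nG_n(\bar x_n-\bar x_{n+1})^2+\bar x_{\rm last}^2,
\qquad G_n=\nu_n\,\chi''(\nu_n)^3 .
\end{equation}
This is a chain of resistors in series, so $Z\lesssim\sum_n1/G_n$. Above
$1/\tau_\beta$ one has $1/G_n\propto\nu_n^{-1-3a}$, and below it
$1/G_n\propto\nu_n^{3b-1}$. If $b>1/3$, both geometric series are dominated by
$\nu_n\sim1/\tau_\beta$. This establishes Eq.~(\ref{Z}). We assume $b>1/3$ from now
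on.

The same estimate locates the potential drop. Apply the Cauchy--Schwarz inequality
to Eq.~(\ref{chain}), with ${\cal E}[\psi]=1/Z$. It gives
\[
1-\bar\psi_n\lesssim(\nu_n\tau_\beta)^{(3b-1)/2}\quad(\nu_n\tau_\beta<1),\qquad
\bar\psi_n\lesssim(\nu_n\tau_\beta)^{-(1+3a)/2}\quad(\nu_n\tau_\beta>1).
\]
Thus $\psi\to1$ on the $\alpha$-peak and $\psi\to0$ on the microscopic peak. The
resistance between any two octaves with $\nu\ll1/\tau_\beta$ is $o(Z)$.

\subsection{Heat balance of the slow modes}

Multiply Eq.~(\ref{net}) by $\psi$, integrate, and use the symmetry of $g$. The
current that sustains $\psi$ is non-negative, is supported on
$\nu\le1/\tau_\alpha$, and has total mass $1/Z$. Hence, exactly,
\begin{equation}\label{recip}
x_\alpha=Z\int\psi\,j\,\de\nu ,
\end{equation}
where $x_\alpha$ is a weighted mean of $x$ over the slow modes.

{\it Static term.} Here $S=\frac12E_0^2\,\omega\sin\omega\tau$, so $j$ is the
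absorbed power, injected at $\nu=\omega$. Therefore
\begin{equation}\label{xdc}
x_\alpha=\tfrac12E_0^2\,Z\,\psi(\omega)\,\omega\chi''(\omega).
\end{equation}
The resistances among slow modes are $o(Z)$, so they all share this potential to
leading order.

{\it Oscillating term.} Here we look for a solution with $y$ and $\mu_z$ of order
$E_0^2$, up to logarithms of $\epsilon$. This ordering is verified in
Section~\ref{sec:crit}, at every $u$ for pure models and at small $u$ for mixed
ones. By Eqs.~(\ref{total}) and (\ref{recip}),
\[
x_\alpha/Z=Q-\int(1-\psi)\,j\,\de\nu .
\]
The weight $(1-\psi)\chi''\,\de\nu/\nu$ concentrates on the microscopic peak as
$\epsilon\to0$. Only $S$ at microscopic times therefore contributes to the last
integral.

At such times $S\simeq zT\mu_z/2$. Indeed $H'=0$, and the other terms of $S$ are
$O(zy)$, with $y$ itself small there because its source is $O(\omega)$. Thus
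$S_s\simeq zT\mu_z/(2\nu)$. The microscopic peak carries the susceptibility
$\frac2\pi\int\chi''\,\de\nu/\nu=\beta(1-q)$, so the integral equals
$(1-q)z\mu_z/2$. Combining this with Eq.~(\ref{firstlaw}), we obtain
\begin{equation}\label{balance}
\frac{\de}{\de t}\Big[U+\frac{1-q}{2}\,\mu\Big]=E\dot P-\frac{x_\alpha}{Z}.
\end{equation}
The term $(1-q)\dot\mu/2$ is heat that the fast modes exchange reversibly with the
bath. The last term is the leak from the slow modes. At fixed $u$ it is smaller
than the others by a factor $\tau_\alpha/Z$, so the slow modes oscillate
adiabatically.

\section{Critical behaviour of the non-linear susceptibility within MCT}
\label{sec:crit}

\subsection{Technical preliminaries: the internal clock}

We return to Eq.~(\ref{Phi}). Inserting $C=\Phi+Y$ in Eq.~(\ref{M}) gives
\begin{equation}
TM=f'(\Phi)+T\delta\mu(t)+e^{zt}I(\tau).
\end{equation}
Near the plateau, the MCT equation is quadratic in $\Phi-q$. A perturbation of the
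kernel at lag $\tau$ therefore changes the later time scale by a relative amount of
order $\delta M/(C-q)^2$, with $|C-q|$ cut off at $\sqrt\epsilon$. For $\delta\mu$
this gives $\delta\mu/\epsilon$. Since $I=O(|C-q|\,y)$, the effect of $I$ is at
most of order $y/\sqrt\epsilon$, and we drop it.

For $\tau\ll\tau_\alpha$ the function $\delta\mu(t)$ is frozen.
Equation~(\ref{Phi}) is then the equilibrium MCT equation with a constant added to
its kernel, as in the short-time analysis of aging~\cite{CK,KimLatz}. Its plateau
condition is
\[
\frac{\Phi}{1-\Phi}=\beta^2f'(\Phi)+\beta\,\delta\mu .
\]
The leading MCT laws depend on the parameters only through the right hand side at
$\Phi=q$~\cite{Gotze}. By Eq.~(\ref{crit}), a temperature shift $\delta T$ changes
that quantity by $-2\beta q\,\delta T/(1-q)$. So $\delta\mu$ is equivalent to
\begin{equation}\label{dT}
\delta T(t)=-\frac{1-q}{2q}\,\delta\mu(t).
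\end{equation}

For $\tau\sim\tau_\alpha$, both $\partial_t\Phi$ and $\delta\mu$ are negligible in
Eq.~(\ref{Phi}). The equation becomes invariant under time
reparametrizations~\cite{CK}, and $\phi(\xi(t)-\xi(t'))$ solves it for any
increasing $\xi$. Matching its von Schweidler amplitude to the short-time solution
fixes $\xi$:
\begin{equation}\label{clock}
\Phi(t,t')=\phi\big(\xi(t)-\xi(t')\big),\qquad
\dot\xi=\frac1{\tau_\alpha}\Big(1+\frac{\delta T(t)}{\epsilon}\Big)^\gamma .
\end{equation}
This is a material time in the sense of Narayanaswamy~\cite{Nara}. Modulated clocks
have been used phenomenologically for third harmonics~\cite{entropy}. Here the
modulation is fixed by Eqs.~(\ref{sum}), (\ref{balance}) and (\ref{dT}).

\subsection{Scaling behaviour of $\chi_3(\omega)$}

To extract the third harmonic we may formally take $E=e^{i\omega t}$, so that
$P=\chi_1E+\chi_3E^3+\dots$ Write $\delta T={\cal K}(\omega)E^2$. Linearizing
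Eq.~(\ref{clock}) gives
\[
\delta\Phi(t,s)=\frac{\gamma{\cal K}}{\epsilon}\,C'(t-s)\,
\frac{e^{2i\omega t}-e^{2i\omega s}}{2i\omega}.
\]
We insert this in Eq.~(\ref{P}) and use
$\chi_1(\omega)=-\beta\int_0^\infty C'e^{-i\omega\tau}\de\tau$. The result is
\begin{equation}\label{kin}
\chi_3(\omega)=\frac{\gamma\,{\cal K}(\omega)}{2\epsilon}
\big[\chi_1(\omega)-\chi_1(3\omega)\big].
\end{equation}

\subsubsection{The $\alpha$-regime of pure models}

Drop the leak in Eq.~(\ref{balance}) and define the work $W$ by $\dot W=E\dot P$.
Then $\delta U+(1-q)\delta\mu/2=W$. We eliminate $\delta U$ with Eq.~(\ref{pure})
and use $1-p(1-q)/2=q/2$:
\begin{equation}\label{adiab}
\delta\mu=\frac2q\,\big(EP-pW\big).
\end{equation}
For $E=e^{i\omega t}$ one has $W=EP/2$ at second order. Since $(p-2)/q=p-1$,
\begin{equation}\label{mu2}
\delta\mu=-(p-1)\,\chi_1(\omega)E^2,\qquad {\cal K}(\omega)=\frac{\chi_1(\omega)}{2q}.
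\end{equation}
Equations~(\ref{kin}) and (\ref{debye}) now give Eq.~(\ref{main}).

The modulus of $\chi_3$ rises linearly at small $u$ and, for $p=3$, peaks at
$u\approx0.48$. At large $u$,
$\chi_3\simeq\gamma\beta^2/[6(p-1)\,\epsilon\,iu]$. This confirms the height
$1/\epsilon$ and the $\omega^{-b}$ tail proposed in~\cite{TBLB}, and supplies their
amplitudes.

\subsubsection{Direct solution of the equation for the FDT violation}

For pure models, Eq.~(\ref{y}) can be solved on the $\alpha$-scale without using
Eqs.~(\ref{pure}) and (\ref{balance}). This tests Eq.~(\ref{mu2}) and the assumed
size of $y$.

Set $\tau_\alpha=1$, $H=1$, $s=z/2=iu$ and $k=p-1$. By Eqs.~(\ref{crit}) and
(\ref{debye}),
\[
K=k^2T^2e^{-(k-1)\tau},\qquad
\Lambda_z=k^2T^2\,\frac{(s+1)^2-\partial_\tau^2}{(s+k)^2-\partial_\tau^2}.
\]
Write $y=[(s+k)^2-\partial_\tau^2]\zeta$, with $\zeta$ even and bounded. A cusp of
$\zeta$ at the origin would put a term $\delta(\tau)$ in $y$, that is,
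$x\propto\nu^2$ at large $\nu$. Since $G_n\propto\nu_n^{-2}$ for $b=1$, such a
profile carries a finite current into the $\beta$-regime. Insulation therefore
means $\zeta'(0)=0$.

Apply $s-\partial_\tau$ to Eq.~(\ref{y}) and put $\eta=s\zeta-\zeta'$. This gives
\begin{equation}\label{ode}
-\big(1-e^{-(k-1)\tau}\big)\eta''
+\big[(s+1)^2-(s+k)^2e^{-(k-1)\tau}\big]\eta=\frac{s}{k^2T^2}.
\end{equation}
Up to a factor, the only bounded homogeneous solution is
$\eta_h=e^{-(s+1)\tau}-e^{-(s+k)\tau}$. Multiplied by $e^{-(s+1)\tau}$, the left
hand side of Eq.~(\ref{ode}) becomes $(\eta_h'\eta-\eta_h\eta')'$. Integrating over
$\tau>0$ and using $\eta(0)=s\zeta(0)$, we find
\[
\zeta(0)=-\frac1{k^2T^2(k-1)(s+1)} .
\]
At $\tau\to0^+$, Eq.~(\ref{y}) reads
$k^2T^2[(s+1)^2-(s+k)^2]\,\zeta(0)=1-T\mu_z$. Hence
\[
T\mu_z=1-\frac{2s+k+1}{s+1}=-\frac{s+k}{s+1}=-(p-1)\,T\chi_1(\omega),
\]
in agreement with Eq.~(\ref{mu2}).

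It remains to fix the amplitude of $\eta_h$. Near the origin, solutions of
Eq.~(\ref{ode}) contain a term $\tau\ln\tau$, so $y$ contains $\ln\tau$. This
logarithm is cut off at $\tau_\beta$, where $y$ must join its small short-time
value. The mode $\eta_h$ adds $k-1\neq0$ to $y(0^+)$ and nothing to $\mu_z$. The
matching therefore fixes its amplitude at order $\ln\epsilon$. Thus
$y=O(\ln\epsilon)$ for every $u\ne0$, as assumed.

\subsubsection{Low frequency limit}

We now take $u\ll1$ and allow mixed models. The currents are $O(\omega E^2)$ and
the resistances within the $\alpha$-peak are $O(\tau_\alpha)$. So the potential is
uniform there, up to terms of order $uE^2$, and $V=-x_\alpha(t)\,C'(\tau)$ on the
$\alpha$-scale. With $P=\beta E$, Eqs.~(\ref{sum}) give
\[
\delta U=\beta f(q)\,x_\alpha,\qquad \delta\mu=\beta E^2-\beta qf'(q)\,x_\alpha .
\]
Equations~(\ref{dT}) and (\ref{balance}) become
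\begin{gather}
\delta T=\kappa E^2+\frac{Tq}{2}\,x_\alpha,\qquad \kappa=-\frac{\beta(1-q)}{2q},
\label{dTx}\\
c\,\dot x_\alpha+\frac{x_\alpha}{Z}=\frac{\beta q}{2}\,\frac{\de E^2}{\de t},
\qquad c=\beta f(q)-\frac{Tq^2}{2}.\label{RC}
\end{gather}
In a static field $x_\alpha=0$, so this $\kappa$ is the coefficient in
Eq.~(\ref{old}).

The heat capacity $c$ is positive. The Cauchy--Schwarz inequality gives
$(qf')^2\le f\,(qf'+q^2f'')$, and with Eq.~(\ref{crit}) this implies
$\beta^2f(q)\ge q^2/(2-q)>q^2/2$. Hence $x_\alpha=O(E^2)$, as assumed. Solving
Eq.~(\ref{RC}), we find
\begin{equation}\label{kappaS}
{\cal K}(\omega)=\frac{\kappa+2i\omega\tau_S\,\kappa_S}{1+2i\omega\tau_S},\qquad
\kappa_S=\kappa+\frac{q^2}{4c},\qquad \tau_S=cZ\gg\tau_\alpha .
\end{equation}
By Eq.~(\ref{crit}), $\kappa_S>0$ is equivalent to $qf'(q)>2f(q)$. This holds as
soon as $f$ has a term of degree three or more, which a discontinuous transition
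requires. For pure models $c=Tq^2(p-2)/(2p)$, and so $\kappa_S=\beta/(2q)$, in
agreement with Eq.~(\ref{mu2}).

At any fixed $u$ one has $\omega\tau_S\to\infty$, so the adiabatic coefficient
$\kappa_S$ applies. For small $u$, the singular part of $\partial_T\chi_1(2\omega)$
equals $(\gamma/\epsilon)[\chi_1(\omega)-\chi_1(3\omega)]$. Equation~(\ref{kin})
then reduces to Eq.~(\ref{low}).

There are two differences from Eq.~(\ref{old}). The factor $1/2$ is kinematic. The
singular part of $\chi_3$ starts at order $\omega$, so the variation of the clock
during one relaxation time must be kept. The change of sign is physical. A static
field slows the dynamics, but a field applied faster than $\tau_S$ also heats the
slow modes, and the heating wins. The static coefficient returns only for
$\omega\tau_S\ll1$. In pure models the singular term has by then dropped below the
non-critical background.

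\subsection{Scaling behaviour of $\chi_{1,2}(\omega)$}

The static part of the source does not affect $\chi_3$, but it does affect the
first harmonic. It raises the potential of all slow modes to the value
(\ref{xdc}), which is much larger than $E_0^2$. As in Eq.~(\ref{dTx}), this amounts
to a constant shift $\delta T=Tq\,x_\alpha/2$. The linear susceptibility changes by
$\delta T\,\partial_T\chi_1$, and so
\begin{equation}\label{chi12}
\chi_{1,2}(\omega)\simeq Tq\,Z\,\psi(\omega)\,\omega\chi''(\omega)\,
\partial_T\chi_1(\omega).
\end{equation}
The oscillating part of the source adds a term of the same order as $\chi_3$, which
is subleading.

In the $\alpha$-regime $\psi\to1$, and Eq.~(\ref{chi12}) is of order
$Z/(\epsilon\tau_\alpha)$. With Eq.~(\ref{Z}) this gives Eq.~(\ref{first}). For
pure models,
\begin{equation}
\chi_{1,2}\simeq\frac{\gamma\beta q^3Z}{\epsilon\,\tau_\alpha}\,
\frac{iu^3}{(1+u^2)(1+iu)^2},\qquad \frac{Z}{\epsilon\,\tau_\alpha}\asymp\epsilon^{-2}.
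\end{equation}
In the $\beta$-regime $\omega\chi''\sim\sqrt\epsilon/\tau_\beta$ and
$\partial_T\chi_1\sim\epsilon^{-1/2}$. Equation~(\ref{chi12}) is then of order
$\epsilon^{-3/2}$, compared with the $\epsilon^{-1/2}$ expected for
$\chi_3$~\cite{TBLB}.

Equation~(\ref{chi12}) has the form of the heating term in the box
model~\cite{box}. That model postulates equal thermal and structural relaxation
times. Here the thermal time is derived, and its ratio to $\tau_\alpha$ diverges.

\subsection{Beyond third order}

Take $E_0^2$ of order $\epsilon$ and times of order $\tau_\alpha$. The clock is now
modulated by a finite amount, but $Y$ and $\delta\mu$ are still of order
$\epsilon$, up to logarithms. Equation~(\ref{Y}) therefore remains linear in $Y$.

For $\tau\ll\tau_\alpha$ its coefficients are those of equilibrium at
$T+\delta T(t)$. Their time dependence adds terms $O(\omega y)$ to $S$, of the kind
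already neglected. So the balance (\ref{balance}) still holds, and
Eq.~(\ref{pure}) is exact. For pure models, Eqs.~(\ref{P}), (\ref{dT}),
(\ref{clock}) and (\ref{adiab}) close into a constitutive law:
\begin{gather}
P=\beta(1-q)E+P_\alpha,\qquad
\tau_\alpha\dot P_\alpha=\Big(1+\frac{\delta T}{\epsilon}\Big)^\gamma
\big(\beta qE-P_\alpha\big),\nonumber\\
\delta T=\frac{1-q}{q^2}\,\big(pW-EP\big),\qquad \dot W=E\dot P. \label{law}
\end{gather}

The highest harmonic at each order involves no static heating. It is obtained by
inserting $E=e^{i\omega t}$ and $P=\sum_n\chi_{2n+1}E^{2n+1}$ in Eq.~(\ref{law}).
By induction, $\chi_{2n+1}$ is $\epsilon^{-n}$ times a rational function of $u$.
For example, the clock rate is $1+r_2E^2+r_4E^4+\dots$, with
\[
r_2=\frac{\gamma\chi_1}{2q\epsilon},\qquad
r_4=\frac{\gamma(1-q)(3p-4)}{4q^2\epsilon}\,\chi_3+\frac{\gamma-1}{2\gamma}\,r_2^2 .
\]
The order $E^3$ reproduces Eq.~(\ref{main}), and the order $E^5$ gives
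\begin{equation}
\chi_5=\frac1{1+5iu}\Big[\frac{\beta q\,iu}{1+iu}\,r_4-r_2\,\chi_3\Big].
\end{equation}
In a real field this contributes $\frac1{16}E_0^5\,\Re(\chi_5e^{5i\omega t})$ to
$P$.

\section{Conclusion}

Near the transition, an oscillating field acts on schematic MCT through a single
quantity, the shift of the spherical multiplier, which sets the rate of the
structural clock. For $b>1/3$ the minimum of the loss spectrum blocks the flow of
heat, and the shift obeys an adiabatic balance. In pure models this balance
determines all the harmonics in closed form.

The exponent of $\chi_3$ predicted in~\cite{TBLB} is confirmed, and the scaling
function left open there is Eq.~(\ref{main}). The low frequency relation
(\ref{old}) must be replaced by Eq.~(\ref{low}). The two cubic susceptibilities
have different exponents, so in this theory they cannot both be proportional to the
same correlation volume.

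Several quantities remain undetermined: the numerical prefactor of $Z$, the
function ${\cal K}$ of mixed models at $u\sim1$, and the scaling function of
$\chi_3$ in the $\beta$-regime. We have not treated $b\le1/3$, where the resistance
is no longer concentrated in the $\beta$-regime. Nor have we included wavevector
dependence or activated processes. Experiments far below $T_c$ find a common
temperature dependence for the different cubic susceptibilities~\cite{Gadige}. Our
results indicate that schematic MCT does not account for that observation.

The predictions can be tested by integrating Eqs.~(\ref{dyson}) numerically. The
simplest test is the sign of $\Im\chi_3$ at small fixed $u$, which is positive
according to Eq.~(\ref{main}) and negative according to Eq.~(\ref{old}). A test of
Eq.~(\ref{first}) needs runs longer than $\tau_S$ and fields with
$E_0^2\ll\epsilon\tau_\alpha/\tau_S$.

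\end{document}
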